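\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\CC{{\mathbb C}}
\def\JJ{{\mathcal J}}
\def\MM{{\mathcal M}}
\def\fin{\begin{flushright}{\it Q.E.D.}\end{flushright}}

\begin{document}

\title[Optimal decay in the Poincar\'e patch]{Optimal decay of the Klein-Gordon fields in the Poincar\'e patch of Anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the decay of the Klein-Gordon fields on the Poincar\'e patch of $AdS^5$ for every mass $\mu\geq-\frac14$. For data in a weighted Sobolev space $H^{s,\delta}$ with real indices, we compute the largest possible value of the field at each point of the space-time, up to a multiplicative constant. It follows that the rate $|t|^{-2-\sqrt{\mu+1/4}}$, proved by Bachelot for a discrete set of masses and expected by him for the others, holds for all masses, and we obtain the exact conditions on $(s,\delta)$, endpoints included. We also find the sharp exponent of the decay from $L^p$ to $L^q$, for all $1\leq p\leq q\leq\infty$ and all weights that are powers of the distance to the horizon. The proof of this second result uses the local smoothing of the free waves on the boundary Minkowski space.
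\end{abstract}

\maketitle

\section{Introduction}

The Anti-de Sitter space-time has a time-like conformal boundary, the horizon, which light reaches in a finite time. A wave equation on this manifold needs a prescription at infinity, and the admissible prescriptions depend on the mass of the field \cite{BF}, \cite{IW}. Once the dynamics is fixed, the first quantitative question is how fast the fields disperse. We study it on the Poincar\'e patch
$$
\mathcal P=\RR_t\times\RR^3_x\times]0,\infty[_z,\qquad g=z^{-2}(dt^2-dx^2-dz^2).
$$
In terms of $\Phi=z^{-3/2}u$, the Klein-Gordon equation $\square_gu+(\mu-\frac{15}4)u=0$ reads
\begin{equation}\label{eq}
\Big(\partial_t^2-\Delta_x-\partial_z^2+\frac{\mu}{z^2}\Big)\Phi=0,\qquad \mu=\lambda^2-\frac14 .
\end{equation}

A. Bachelot \cite{Ba} solved the Cauchy problem in the energy space for $\lambda>0$, and showed that $z^{-\lambda-1/2}\Phi$ decays like $|t|^{-3/2}$ for data with derivatives in $L^1$. When $2\lambda$ is an integer, he lifted (\ref{eq}) to a flat wave equation in higher dimension and deduced from \cite{DGK} that, with $r^2=|x|^2+z^2$,
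\begin{equation}\label{bach}
|\Phi(t,x,z)|\lesssim z^{\lambda+\frac12}\big(1+|t|+r+|t^2-r^2|\big)^{-2-\lambda}
\end{equation}
for data in a weighted Sobolev space (\cite{Ba}, Theorem 3.4). He expected this rate for every mass, and he noted that his norms were not optimal.

Some cases of the problem are covered by other works. For $\lambda\geq-\frac12$, $z^{-\lambda-1/2}\Phi$ is an even solution of a Dunkl wave equation. The lacunas of that equation are studied in \cite{BO}, and its dispersive and $L^p-L^q$ estimates in \cite{Me}, \cite{AG}, \cite{LMS}. In particular \cite{LMS} gives the rate $2+\lambda$ from $L^1$ to $L^\infty$ at fixed frequency. These estimates use the Dunkl measure, so the weights are determined by the mass and the exponents. For smooth data with compact support, the rate can also be read from the boundary asymptotics of A. Vasy \cite{Va}, by embedding $\mathcal P$ in the global space-time. Unweighted estimates for a related potential, singular in codimension two, are proved in \cite{WXZZ} and \cite{QS}. To our knowledge, neither the optimal Sobolev framework nor the decay for general exponents and weights was known, even when $2\lambda$ is an integer.

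In part 2 we estimate the kernel of the propagator. We allow any $\lambda>-1$. This includes the Breitenlohner-Freedman bound $\lambda=0$ and, for $\lambda<0$, the Neumann dynamics.

In part 3 we answer both questions of \cite{Ba}. Theorem \ref{point} gives matching upper and lower bounds, at every point of $\mathcal P$, for the fields with data in the unit ball of $H^{s,\delta}\times H^{s-1,\delta+1}$. For $\lambda\geq0$ it shows that (\ref{bach}) holds exactly when $s>\lambda+\frac52$ and $\delta>\lambda+\frac32$, or $s>\lambda+\frac52$, $\delta=\lambda+\frac32$ and $\lambda$ is an integer. This part is valid in every dimension.

In part 4 we consider data in $L^p$. Theorem \ref{LpLq} describes all the pairs of power weights for which the propagator, at fixed frequency, maps $L^p$ to $L^q$, and it gives the sharp exponent of decay. When $q\neq p'$ the upper bound contains a factor $t^\epsilon$. We show that some loss is unavoidable, but we do not determine its exact size. We do not treat the Robin conditions, which break the scale invariance. The Appendix collects some elementary facts on the Sobolev spaces.

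\section{The propagator on the Poincar\'e patch}

Here and in part 3, $x$ runs over $\RR^d$ with $d\geq1$, so that $AdS^5$ corresponds to $d=3$. We fix $\lambda>-1$ and put
$$
\gamma:=\lambda+\tfrac12>-\tfrac12,\qquad \kappa:=\gamma+\tfrac d2>0,\qquad \Omega:=\RR^d\times]0,\infty[ .
$$
For $X=(x,z)$ and $X'=(x',z')$ in $\Omega$, the direct and reflected distances are
$$
\rho_\mp:=\big(|x-x'|^2+(z\mp z')^2\big)^{1/2}.
$$
We write $\langle t\rangle=(1+t^2)^{1/2}$. The constants in $\lesssim$ and $\approx$ depend only on the fixed exponents and cut-off functions. Let
$$
\JJ(v):=\sqrt v\,J_\lambda(v),\qquad \vartheta(v):=\min(1,v)^\gamma .
$$
We recall from \cite{Wa} that $v^{-\gamma}\JJ(v)$ has a positive limit at $0$, and that
\begin{equation}\label{bessel}
\JJ(v)=\sum_\pm e^{\pm iv}a_\pm(v),\qquad v\geq1,
\end{equation}
where $a_\pm$ are classical symbols of order $0$ with $a_\pm(\infty)\neq0$. Thus $|\JJ|\lesssim\vartheta$. We often use that $\vartheta(cv)\leq(1+c^\gamma)\vartheta(v)$ for $c>0$.

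The Hankel transform, with kernel $\JJ(mz)$, is unitary on $L^2(0,\infty)$. It conjugates the multiplication by $m^2$ to a self-adjoint realization $\mathbf h$ of $-\partial_z^2+\mu z^{-2}$. We put $L:=-\Delta_x+\mathbf h$, so that $f(\sqrt L)$ has the kernel
\begin{equation}\label{kernel}
(2\pi)^{-d}\int_{\RR^d}\int_0^\infty f\big(\sqrt{|\xi|^2+m^2}\big)e^{i\xi\cdot(x-x')}\JJ(mz)\JJ(mz')\,dm\,d\xi .
\end{equation}
The solution of (\ref{eq}) with data $(\Phi_0,\Phi_1)$ is
$$
\Phi(t)=\cos(t\sqrt L)\Phi_0+L^{-1/2}\sin(t\sqrt L)\Phi_1 .
$$
For $\lambda>0$ this is the finite energy solution of \cite{Ba}, by Theorem 2.2 of that paper.

\begin{Theorem}\label{ker}
Let $\psi\in C_0^\infty(]0,\infty[)$, and let $K(t;X,X')$ be the kernel of $e^{-it\sqrt L}\psi(\sqrt L)$. For every $k\in\NN$,
\begin{equation}\label{K}
|K|\lesssim\langle t\rangle^{-\frac d2}\,\vartheta\Big(\frac{zz'}{\langle t\rangle}\Big)\sum_\pm\langle|t|-\rho_\pm\rangle^{-k},
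\end{equation}
and $\nabla_xK$ satisfies the same bound multiplied by $|x-x'|/\langle t\rangle$. With $k=0$, (\ref{K}) remains true if we only assume that $\omega\psi(\omega)$ extends to a function in $C_0^\infty(\RR)$. Moreover, for $t\geq1$,
\begin{equation}\label{asym}
K=c_*t^{-\frac d2}\Big(\int_0^\infty\psi(\omega)\,\omega^{\frac d2}e^{i\omega\ell}\JJ(\omega u)\,d\omega+O\big(t^{-1}\vartheta(u)\big)\Big),
\end{equation}
where $c_*:=(2\pi)^{-\frac{d+1}2}e^{-i\pi\kappa/2}$, $u:=zz'/t$ and $\ell:=(|x-x'|^2+z^2+z'^2-t^2)/(2t)$.
\end{Theorem}

We deduce this from the kernel $W(w;X,X')$ of $L^{-1/2}e^{-w\sqrt L}$, $\Re w>0$. The integral (\ref{kernel}) that defines it converges absolutely because $\kappa>0$. It is the two-point function of the field, whose closed form is classical (see \cite{BL}, \cite{DF}). Formula (\ref{asym}) is in the spirit of the subordination of the wave group to the Schr\"odinger group used in \cite{MS}.

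\begin{Lemma}\label{lemW}
We have
$$
W=(zz')^{-\frac d2}F(\zeta),\qquad\zeta:=\frac{w^2+|x-x'|^2+z^2+z'^2}{2zz'},
$$
where $F$ is holomorphic on $\CC\setminus]-\infty,1]$ and
\begin{align}
F(\zeta)&=\sum_{j\geq0}c_j\zeta^{-\kappa-2j},\quad c_j>0,&&|\zeta|>1,\label{F1}\\
F(\zeta)&=c_*\int_0^\infty e^{iv\zeta}\JJ(v)v^{\frac d2-1}dv,&&\Im\zeta>0.\label{F2}
\end{align}
Put $Z_\pm:=|w^2+\rho_\pm^2|$ and $D_\pm:=\min(|w+i\rho_\pm|,|w-i\rho_\pm|)$. Then
\begin{equation}\label{dW}
|\partial_w^kW|\lesssim\sum_\pm D_\pm^{-k}Z_\pm^{-\frac d2}\vartheta(zz'/Z_\pm),
\end{equation}
and one more derivative in $x$ multiplies each term of this bound by $|x-x'|/Z_\pm$.
\end{Lemma}

{\it Proof of Lemma \ref{lemW}.}
For $w>0$ we insert in (\ref{kernel}) the identity
$$
\omega^{-1}e^{-w\omega}=\int_0^\infty(\pi\tau)^{-\frac12}e^{-w^2/4\tau}e^{-\tau\omega^2}d\tau
$$
and Weber's formula (\cite{Wa}, \S13.31)
$$
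\int_0^\infty e^{-\tau m^2}\JJ(mz)\JJ(mz')dm=\frac{\sqrt{zz'}}{2\tau}e^{-(z^2+z'^2)/4\tau}I_\lambda\Big(\frac{zz'}{2\tau}\Big).
$$
The substitution $v=zz'/2\tau$ gives $W=(zz')^{-d/2}F(\zeta)$ with
$$
F(\zeta)=(2\pi)^{-\frac{d+1}2}\int_0^\infty e^{-v\zeta}I_\lambda(v)v^{\frac{d-1}2}dv,\qquad\Re\zeta>1 .
$$
The power series of $I_\lambda$ yields (\ref{F1}), and a rotation of the contour by $-\pi/2$ yields (\ref{F2}). With $F(\bar\zeta)=\overline{F(\zeta)}$, these formulas continue $F$ to the slit plane. This plane contains $\zeta$ whenever $\Re w>0$, so the expression of $W$ extends to all such $w$. We claim that
$$
|F^{(j)}(\zeta)|\lesssim\sum_\pm|\zeta\pm1|^{-\frac d2-j}(1+|\zeta\pm1|)^{-\gamma}.
$$
For $|\zeta|\geq2$ this follows from (\ref{F1}). For $|\zeta|\leq2$ and $\Im\zeta>0$, we insert (\ref{bessel}) in (\ref{F2}), split at $v\approx|\zeta\pm1|^{-1}$, and integrate by parts for larger $v$. The claim follows.

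Now $|\zeta\pm1|=Z_\pm/2zz'$, and $\partial_w^kF(\zeta)$ is a linear combination of the terms $w^{2j-k}(zz')^{-j}F^{(j)}(\zeta)$ with $k/2\leq j\leq k$. Since $Z_\pm\geq D_\pm\max(D_\pm,|w|)$, we have $|w|^{2j-k}Z_\pm^{-j}\leq D_\pm^{-k}$. This proves (\ref{dW}). A derivative in $x$ raises $j$ by one and brings the factor $(x-x')/zz'$.
\fin

{\it Proof of Theorem \ref{ker}.}
For $w=1+it$ we have $D_\pm=\langle|t|-\rho_\pm\rangle$ and $Z_\pm\geq\langle t\rangle$. The function $Z\mapsto Z^{-d/2}\vartheta(zz'/Z)$ decreases because $\kappa>0$. Hence $\partial_w^kW(1+it)$ and its gradient in $x$ satisfy the bounds of the theorem. In all the cases considered, there is a Schwartz function $g$ such that
$$
\psi(\omega)=\omega^{k-1}e^{-\omega}\int g(\tau)e^{-i\tau\omega}d\tau,\qquad\omega>0 .
$$
Then $K=\int g(\tau)(-\partial_w)^kW(1+it+i\tau)d\tau$. Replacing $t$ by $t+\tau$ changes our bounds by at most a power of $\langle\tau\rangle$, so $K$ satisfies them too.

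For (\ref{asym}) we take $k=0$ and put $w_1=1+i\tau$. If $|\tau|\leq t/2$, formula (\ref{F2}) with $v=\omega u$ gives
$$
W(it+w_1)=c_*t^{-\frac d2}\int_0^\infty e^{i\omega\ell}e^{-\omega w_1}e^{i\omega w_1^2/2t}\JJ(\omega u)\omega^{\frac d2-1}d\omega .
$$
We have $|e^{i\omega w_1^2/2t}-1|\leq\omega|w_1|^2t^{-1}e^{\omega/2}$ and $|\JJ(\omega u)|\lesssim(1+\omega^\gamma)\vartheta(u)$. So we may replace $e^{i\omega w_1^2/2t}$ by $1$, with an error $O(\langle\tau\rangle^2t^{-d/2-1}\vartheta(u))$. The region $|\tau|>t/2$ is negligible in both the exact and the approximate expressions, by the decay of $g$. Finally $\int g(\tau)e^{-\omega w_1}d\tau=\omega\psi(\omega)$.
\fin

For $t>0$, the kernel $\mathcal G$ of $L^{-1/2}\sin(t\sqrt L)$ is the limit of $-\Im W(\epsilon+it)$ as $\epsilon\to0^+$. Away from the fronts $t=\rho_\pm$, (\ref{dW}) justifies the passage to the limit, and (\ref{F1}) gives
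\begin{equation}\label{G}
\mathcal G=\begin{cases}0,&t<\rho_-,\\ \sin(\pi\kappa)\,(zz')^{-\frac d2}F(-\zeta),&t>\rho_+,\end{cases}
\end{equation}
where $\zeta$ is taken at $w=it$. In particular the speed of propagation is at most one, and there is a lacuna exactly when $\kappa$ is an integer.

\section{Pointwise decay in weighted Sobolev spaces}

Let $H^s$ be the domain of $(1+L)^{s/2}$. For $s\geq1$ and $R>0$ we put
$$
\|(\Phi_0,\Phi_1)\|_R^2:=\|(1+R^2L)^{\frac s2}\Phi_0\|_{L^2}^2+R^2\|(1+R^2L)^{\frac{s-1}2}\Phi_1\|_{L^2}^2 .
$$
By the spectral theorem, the flow is uniformly bounded in this norm for $|t|\lesssim R$. The data of the dilated solution $\Phi(Rt,RX)$ satisfy
\begin{equation}\label{dil}
\big\|\big(\Phi_0(R\,\cdot),R\Phi_1(R\,\cdot)\big)\big\|_1=R^{-\frac{d+1}2}\|(\Phi_0,\Phi_1)\|_R .
\end{equation}
Choose a smooth $\chi^0$ equal to $1$ on $[0,1]$ and to $0$ on $[\sqrt2,\infty[$. Let $\chi_1(X):=\chi^0(|x|)\chi^0(z)$, and $\chi_R(X):=\chi_1(X/R)-\chi_1(2X/R)$ for $R=2,4,\dots$ Then $\chi_R$ is supported in $|X|\leq2R$, and in $|X|\geq R/2$ if $R\geq2$. The norm of $H^{s,\delta}\times H^{s-1,\delta+1}$ is
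$$
\|(\Phi_0,\Phi_1)\|_{s,\delta}^2:=\sum_{R\in2^{\NN}}R^{2\delta}\|(\chi_R\Phi_0,\chi_R\Phi_1)\|_R^2 .
$$
These spaces are modelled on those of \cite{CC}. For integer $s$ our norm is bounded by the one used in \cite{Ba} (see the Appendix). The solution is the locally finite sum of the solutions with data $\chi_R(\Phi_0,\Phi_1)$. The best possible pointwise bound is the function
$$
\mathcal E_{s,\delta}(t,X):=\sup\big\{|\Phi(t,X)|\,;\ \|(\Phi_0,\Phi_1)\|_{s,\delta}\leq1\big\}.
$$
To describe it we put $r:=|X|$, $\tau_\pm:=1+\big||t|\pm r\big|$, and
$$
\MM_\theta(R_1,R_2):=\begin{cases}R_1^\theta,&\theta<0,\\ \log^{1/2}(4R_2/R_1),&\theta=0,\\ R_2^\theta,&\theta>0.\end{cases}
$$
This is the size of the $\ell^2$ sum of $R^\theta$ over the dyadic scales between $R_1$ and $R_2$.

\begin{Theorem}\label{point}
Let $\lambda>-1$, $s>\frac{d+1}2$ and $\delta\in\RR$. Uniformly for $(t,X)\in\RR\times\Omega$,
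\begin{equation}\label{env}
\begin{split}
\mathcal E_{s,\delta}(t,X)\approx\frac{z^\gamma}{\tau_+^\kappa}\Big[&\MM_{\kappa+\frac12-s}\Big(1,\frac{\tau_+}z\Big)\,\MM_{-\delta-\frac12}(\tau_-,\tau_+)\\
&+\iota\,\tau_-^{-\kappa}\,\MM_{\kappa-\frac12-\delta}(1,\tau_-)\Big],
\end{split}
\end{equation}
where $\iota=1$ if $|t|>r$ and $\kappa\notin\NN$, and $\iota=0$ otherwise. If $1\leq s\leq\frac{d+1}2$, then $\mathcal E_{s,\delta}=\infty$ everywhere.
\end{Theorem}

The first term is carried by the wave front, and the second one is the tail left behind it. Every weighted pointwise estimate in these spaces can be decided by inspecting (\ref{env}). For instance we get at once:

\begin{Corollary}\label{cor}
Let $s\geq1$ and $\theta\geq0$. The estimate
$$
|\Phi(t,X)|\lesssim z^\gamma\tau_+^{-\kappa}\tau_-^{-\theta}\|(\Phi_0,\Phi_1)\|_{s,\delta}
$$
holds if and only if $s>\max(\kappa+\frac12,\frac{d+1}2)$ and one of the following is true:
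\begin{itemize}
\item[(i)] $\theta=0$ and $\delta>-\frac12$;
\item[(ii)] $\theta>0$, $\delta\geq\theta-\frac12$, and either $\theta<\kappa$ or $\kappa\in\NN$;
\item[(iii)] $\theta=\kappa\notin\NN$ and $\delta>\kappa-\frac12$.
\end{itemize}
\end{Corollary}

On $AdS^5$ we have $\kappa=2+\lambda$. Since $\tau_+\tau_-=1+|t|+r+\big||t|-r\big|+|t^2-r^2|$, the cases $\theta=\kappa$ and $\theta=0$ contain the two pointwise estimates of \cite{Ba}, Theorem 3.4, now for every mass and with optimal indices. The third estimate of that theorem also holds for every mass, because the Hardy inequality in $\RR^3$ gives $\|\Phi(t)\|_{L^2}\leq\|\Phi_0\|_{L^2}+2\||x|\Phi_1\|_{L^2}$. For rougher data, $2<s<\lambda+\frac52$ and $\delta>-\frac12$, the field near the cone $|t|=r$ has the exact size $z^{s-2}\tau_+^{1/2-s}$.

We first prove two lemmas at the unit scale, for $s>\frac{d+1}2$. They involve the quantity
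\begin{equation}\label{Sig}
\Sigma(\varepsilon):=\Big(\sum_{N\in2^\NN}N^{d+1-2s}\vartheta(N\varepsilon)^2\Big)^{\frac12}\approx\varepsilon^\gamma\MM_{\kappa+\frac12-s}(1,1/\varepsilon),\qquad0<\varepsilon\leq2 .
\end{equation}
The equivalence is seen by splitting the sum at $N=1/\varepsilon$.

\begin{Lemma}\label{up}
If the data are supported in $|X'|\leq2$, $t\geq0$ and $|t-r|\leq4$, then
$$
|\Phi(t,X)|\lesssim\tau_+^{-\frac d2}\Sigma(z/\tau_+)\|(\Phi_0,\Phi_1)\|_1 .
$$
\end{Lemma}

{\it Proof of Lemma \ref{up}.}
We use a reproducing formula of Calder\'on type. Take an even Schwartz function $\varphi_1$, positive on $[-2,2]$, whose Fourier transform is supported in $[-1,1]$. Fix an integer $k>s/2$ and put $\varphi_N(\omega):=(\omega/N)^{2k}\varphi_1(\omega/N)$ for dyadic $N\geq2$. Dividing a dyadic partition of unity by these functions, we obtain
$$
1=\psi_1(\omega)\varphi_1(\omega)+\sum_{N\geq2}\psi(\omega/N)\varphi_N(\omega),\qquad\omega\geq0,
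$$
with $\psi_1\in C_0^\infty(\RR)$ and $\psi\in C_0^\infty(]0,\infty[)$. By the finite speed of propagation, $\Phi_{j,N}:=\varphi_N(\sqrt L)\Phi_j$ is supported in $\mathcal B:=\{X'\in\Omega;\ |X'|\leq3\}$. By the spectral theorem,
$$
\sum_NN^{2s}\big(\|\Phi_{0,N}\|_{L^2}+N^{-1}\|\Phi_{1,N}\|_{L^2}\big)^2\lesssim\|(\Phi_0,\Phi_1)\|_1^2 .
$$
Let $K_N$ denote the kernel of $\cos(t\sqrt L)\psi(\sqrt L/N)$ or of $NL^{-1/2}\sin(t\sqrt L)\psi(\sqrt L/N)$, with $\psi_1$ in place of $\psi$ if $N=1$. By the Cauchy-Schwarz inequality, it is enough to show that
\begin{equation}\label{KN}
\|K_N(X,\cdot)\|_{L^2(\mathcal B)}^2\lesssim N^{d+1}\tau_+^{-d}\vartheta(Nz/\tau_+)^2 .
\end{equation}
If $r$ is bounded, then $\tau_+\approx1$, and the Plancherel formula bounds the left side by
$$
CN^d\int_0^{CN}\vartheta(mz)^2dm\lesssim N^{d+1}\vartheta(Nz)^2,
$$
since $2\gamma>-1$. If $r$ is large, then $t\approx r\approx\tau_+$, and (\ref{K}) gives after a dilation
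$$
|K_N|^2\lesssim N^{d+2}t^{-d}\vartheta(Nzz'/t)^2\sum_\pm\langle N(t-\rho_\pm)\rangle^{-2},\qquad X'\in\mathcal B .
$$
For $N=1$ we have used that $|t-\rho_\pm|\leq7$. One coordinate of $X$ has size $\approx r$, and the derivative of $\rho_\pm$ in the same coordinate of $X'$ has size $\approx1$ on $\mathcal B$. If this is a coordinate of $x$, we integrate in it first and gain $N^{-1}$. Then we use $\int_0^3\vartheta(cz')^2dz'\lesssim\vartheta(c)^2$. If it is $z$, then $z\approx t$ and $\vartheta(Nz/t)\approx1$. In that case
$$
\int_0^3\vartheta(Nz')^2\langle N(t-\rho_\pm)\rangle^{-2}dz'\lesssim N^{-1},
$$
as we see by splitting at $z'=1/N$. In both cases (\ref{KN}) follows.
\fin

\begin{Lemma}\label{low}
Let $X,X_0\in\Omega$ with $|X_0|=1$, $z_0\geq\frac12$ and $T:=|X-X_0|\geq\frac12\max(1,z)$. There is a real function $f\neq0$ in $C_0^\infty(B(X_0,\frac1{64}))$ such that
$$
\big(L^{-1/2}\sin(T\sqrt L)f\big)(X)\gtrsim T^{-\frac d2}\Sigma(z/T)\|f\|_{H^{s-1}},
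$$
with a constant independent of $X$ and $X_0$.
\end{Lemma}

{\it Proof of Lemma \ref{low}.}
Put $\varepsilon:=z/T\leq2$. At $w=iT$ we have $\zeta=1+\eta/\varepsilon$, where
$$
\eta(X'):=\frac{|X-X'|^2-T^2}{2Tz'}=\frac{2(X_0-X)\cdot(X'-X_0)+|X'-X_0|^2}{2Tz'} .
$$
The derivatives of $\eta$ are uniformly bounded near $X_0$, with $\eta(X_0)=0$ and $|\nabla\eta(X_0)|\geq1$. So we can complete $\eta$ to a chart $(\eta,Y)$ centred at $X_0$, with uniform bounds, which maps a subset of $B(X_0,\frac1{64})$ onto a fixed box $|\eta|,|Y|<c$. Fix $\phi\in C_0^\infty(|Y|<c)$ with integral $1$. For real $g\in C_0^\infty(]-c,c[)$ we define $f$ by
$$
f\,dX'=z'^{\frac d2}g(\eta)\phi(Y)\,d\eta\,dY .
$$
Then $\|f\|_{H^{s-1}}\lesssim\|g\|_{H^{s-1}(\RR)}$ (see the Appendix). We test $-\Im W(\epsilon+iT)$ against $f$ by means of (\ref{F2}). The integral in $X'$ decays rapidly in $v$, uniformly in $\epsilon$, by non-stationary phase. Letting $\epsilon\to0^+$ and putting $v=\varepsilon N$, we get
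$$
\big(L^{-1/2}\sin(T\sqrt L)f\big)(X)=T^{-\frac d2}\langle G_\varepsilon,g\rangle,
$$
where
\begin{align*}
G_\varepsilon(\eta)&:=-\Im\Big(c_*\int_0^\infty e^{iN(\eta+\varepsilon)}\JJ(\varepsilon N)N^{\frac d2-1}dN\Big)\\
&\;=-\varepsilon^{-\frac d2}\Im F\Big(1+\frac\eta\varepsilon+i0\Big).
\end{align*}
Fix a real $\chi\in C_0^\infty(]-c,c[)$ equal to $1$ near $0$. By duality, it suffices to prove that $\|\chi G_\varepsilon\|_{H^{1-s}(\RR)}\gtrsim\Sigma(\varepsilon)$.

The distributions $\varepsilon^{-\gamma}G_\varepsilon$ depend continuously on $\varepsilon$ and extend continuously to $\varepsilon=0$. For $\varepsilon>0$ they are singular at $\eta=0$, by (\ref{bessel}). The limit at $\varepsilon=0$ is a non-zero homogeneous distribution, of degree $-\kappa$. Thus none of them vanishes near $0$. By the compactness of $[0,2]$ and the lower semicontinuity of the norm,
\begin{equation}\label{comp}
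\|\chi G_\varepsilon\|_{H^{1-s}}\gtrsim\varepsilon^\gamma .
\end{equation}
This is the required bound unless $\varepsilon$ is small. For small $\varepsilon$, (\ref{F1}) gives $|\partial^jG_\varepsilon|\lesssim\varepsilon^\gamma|\eta|^{-\kappa-j}$ on the support of $1-\chi$. So the Fourier transform of $(1-\chi)G_\varepsilon$ is $O(\varepsilon^\gamma N^{-1})$ for $N\geq1$. The Fourier transform of $G_\varepsilon$ has modulus $C|\JJ(\varepsilon N)|N^{d/2-1}$ for $N>0$. Therefore
$$
\|\chi G_\varepsilon\|_{H^{1-s}}+\varepsilon^\gamma\gtrsim\Big(\int_1^\infty N^{d-2s}\JJ(\varepsilon N)^2dN\Big)^{\frac12}\gtrsim\Sigma(\varepsilon).
$$
In the last step we keep only the range $N\leq c'/\varepsilon$, where $\JJ(\varepsilon N)\approx(\varepsilon N)^\gamma$. We conclude with (\ref{comp}).
\fin

{\it Proof of Theorem \ref{point}.}
We may assume that $t\geq0$. If $s\leq\frac{d+1}2$, there are test functions supported near $X$, bounded in $H^s$, whose values at $X$ are unbounded. Taking them as data at time $t$, and solving back to time $0$, we get $\mathcal E_{s,\delta}(t,X)=\infty$. From now on $s>\frac{d+1}2$. We put
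$$
e_R:=\tau_+^{-\frac d2}\Sigma(z/\tau_+)R^{-\delta-\frac12},\qquad e'_R:=z^\gamma(\tau_+\tau_-)^{-\kappa}R^{\kappa-\frac12-\delta}.
$$
By (\ref{Sig}), the first term of (\ref{env}) is the $\ell^2$ sum of the $e_R$ over the dyadic $R$ with $\tau_-\lesssim R\lesssim\tau_+$. The second term is $\iota$ times the $\ell^2$ sum of the $e'_R$ over $1\leq R\lesssim\tau_-$.

{\it Upper bound.} Consider the solution with data $\chi_R(\Phi_0,\Phi_1)$, and let $b_R:=R^\delta\|\chi_R(\Phi_0,\Phi_1)\|_R$. It vanishes at $(t,X)$ if $r-t>4R$ or $R>2\tau_+$. If $|t-r|\leq4R$ and $R\leq2\tau_+$, then $R\geq\tau_-/5$. Lemma \ref{up} and (\ref{dil}) then bound its value by
$$
C(\tau_+/R)^{-\frac d2}\Sigma(z/\tau_+)R^{-\frac{d+1}2-\delta}b_R=Ce_Rb_R .
$$
There remains the case $t-r>4R$. For $|X'|\leq2R$ we then have
$$
t-\rho_\pm\approx\tau_-,\qquad t^2-\rho_\pm^2\approx\tau_+\tau_-,\qquad zz'\lesssim\tau_+\tau_- .
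$$
By (\ref{G}), the value is zero if $\kappa\in\NN$. In any case (\ref{dW}) gives $|\mathcal G|+R|\partial_t\mathcal G|\lesssim(zz')^\gamma(\tau_+\tau_-)^{-\kappa}$. The $L^2$ norm of $z'^\gamma$ on $|X'|\leq2R$ is $CR^{\kappa+1/2}$, so the value is $O(e'_Rb_R)$. The Cauchy-Schwarz inequality in $R$ gives the upper bound.

{\it Lower bound, first term.} Let $R$ be either $4\tau_+$ or a dyadic number in $[4\tau_-,r]$. In a plane containing $X$ and the $z$-axis, we choose a point $X_0$ with $|X_0|=R$ and $z_0\geq R/2$ which makes the angle $\pi/3$ with $X$. Put
$$
T:=|X-X_0|=(r^2-rR+R^2)^{\frac12}\geq\tfrac{\sqrt3}2\max(r,R),\qquad t_0:=t-T .
$$
If $4\tau_-\leq R\leq r$, then $r-R/2\leq T\leq r$, so $|t_0|\leq3R/4$. If $R=4\tau_+$, then $R-r/2\leq T\leq R-r/4$, so $|t_0|\leq R-(t+r)/4$. In both cases $T\approx\tau_+$. Moreover $|t_0|\leq\frac{31}{32}R$, except possibly when $t+r\leq1$, and then $R\leq8$.

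Let $f$ be given by Lemma \ref{low} after a dilation by $R$. Let $\Phi^R$ be the solution with data $(0,f)$ at time $t_0$, normalized by $R^\delta\|(0,f)\|_R=1$. By the lemma and (\ref{dil}), $\Phi^R(t,X)\gtrsim e_R$. The data of $\Phi^R$ at time $0$ have $\|\cdot\|_R$ norm $O(R^{-\delta})$. They are supported within distance $|t_0|+R/64$ of $X_0$, so they meet the support of $\chi_{R'}$ only if $R'\approx R$. By the boundedness of the cut-offs (see the Appendix), the data of $\sum e_R\Phi^R$ have $\|\cdot\|_{s,\delta}$ norm $\lesssim(\sum e_R^2)^{1/2}$. Therefore
$$
\mathcal E_{s,\delta}(t,X)\gtrsim\Big(\sum e_R^2\Big)^{\frac12}.
$$
If $r\geq8\tau_-$, then $\tau_+\approx r$, and otherwise $\tau_+\approx\tau_-$. So our values of $R$ cover all the scales between $\tau_-$ and $\tau_+$, up to bounded factors, and we obtain the first term of (\ref{env}).

{\it Lower bound, second term.} Assume $\iota=1$. If $\tau_-$ is bounded, the second term is dominated by the first one. Otherwise, fix a non-zero function $\phi\geq0$ in $C_0^\infty(\Omega)$, supported in $\frac12<|X'|<2$. For dyadic $R<(t-r)/4$, consider the data $\Phi_0=0$, $\Phi_1=R^{-\delta-(d+3)/2}\phi(\cdot/R)$, whose $\|\cdot\|_R$ norm is $CR^{-\delta}$. By (\ref{G}) and (\ref{F1}), on their support $\mathcal G$ has the sign of $\sin\pi\kappa$, and $|\mathcal G|\gtrsim(zz')^\gamma(\tau_+\tau_-)^{-\kappa}$. So the solution has modulus $\gtrsim e'_R$ at $(t,X)$. We superpose these solutions as above.
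\fin

\section{$L^p-L^q$ decay on $AdS^5$}

In this part $d=3$, and the $L^p$ spaces refer to the measure $dx\,dz$. We fix a non-zero function $\psi\geq0$ in $C_0^\infty(]0,\infty[)$. For $1\leq p\leq q\leq\infty$ and $a,b\in\RR$ we study
$$
\mathcal N(t):=\big\|z^{-a}\,U(t)\,z^{-b}\big\|_{L^p\to L^q},\qquad U(t):=e^{-it\sqrt L}\psi(\sqrt L).
$$
The restriction $p\leq q$ is forced by the invariance under translations in $x$. The choice of the unit frequency is no restriction: by dilation, the norm associated with $\psi(\sqrt L/N)$ is $N^{a+b+4(1/p-1/q)}\mathcal N(Nt)$. We put
$$
P:=1-\frac1p,\qquad Q:=\frac1q,\qquad M:=\max(P,Q),
$$
$$
\beta(P,Q):=\max\Big(2P,\ 3Q,\ \frac32(P+Q)\Big).
$$

\begin{Theorem}\label{LpLq}
Let $\lambda>-1$. There is $t_0$ such that, for $t\geq t_0$, $\mathcal N(t)$ is finite if and only if
\begin{equation}\label{adm}
a+b\geq0,\qquad z^{\gamma-a}\in L^q(0,1),\qquad z^{\gamma-b}\in L^{p'}(0,1).
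\end{equation}
In this case, for every $\epsilon>0$ and $t\geq t_0$,
\begin{equation}\label{rate}
t^{-\sigma}\lesssim\mathcal N(t)\leq C_\epsilon t^{-\sigma+\epsilon},
\end{equation}
where
\begin{equation}\label{sigma}
\sigma:=\frac32+\min\Big\{a+b-3M,\ \frac{a+b-P-Q}2-2M,\ a-\beta(P,Q),\ b-\beta(Q,P)\Big\}.
\end{equation}
If $q=p'$, then $\sigma=\frac32-\frac3q+\min(a,b)$ and (\ref{rate}) holds with $\epsilon=0$.
\end{Theorem}

The mass does not appear in (\ref{sigma}); it only limits the weights. The four terms correspond to an observer and a source located at the depths $(t,t)$, $(\sqrt t,\sqrt t)$, $(t,1)$ and $(1,t)$. The second term, due to the waves that graze the horizon, is the only minimum for instance when $p=q=4$, $a=\frac12$, $b=\frac54$.

For $p=1$, $q=\infty$ and $\gamma\geq0$, the weights $a=b=\gamma$ give the rate $2+\lambda$ of \cite{LMS}. The weights $a=\gamma$, $b=0$ are those of \cite{Ba}, Theorem 2.3, and they give $\sigma=\frac32$. So the rate of that theorem cannot be improved for unweighted $L^1$ data. The factor $t^\epsilon$ cannot be removed in general: we shall see that $\mathcal N(t)\gtrsim t^{-\sigma}\log t$ when $p=q=1$, $a=1$, $b=0$ and $\gamma>0$.

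We use one deep result, the sharp $L^4$ local smoothing estimate in $\RR^{1+3}$. It follows from the decoupling theorem of J. Bourgain and C. Demeter \cite{BD} by the argument of T. Wolff \cite{Wo} (see also \cite{BHS}). It states that $e^{-iy|D|}$ is bounded from $W^{1/4+\epsilon,4}(\RR^3)$ to $L^4([1,2]_y\times\RR^3)$ for every $\epsilon>0$. By dilation and a dyadic decomposition in $y$, if $\hat g$ is supported in $|\xi|\leq\Lambda$ and $S\Lambda\geq1$, then
\begin{equation}\label{LS}
\|e^{-iy|D|}g\|_{L^4([-2S,2S]\times\RR^3)}\leq C_\epsilon S^{\frac14}(S\Lambda)^{\frac14+\epsilon}\|g\|_{L^4(\RR^3)} .
\end{equation}

For $A,B\in2^{\mathbb Z}$, let $U_{A,B}$ be the operator whose kernel is that of $U(t)$, restricted to $A\leq z<2A$ and $B\leq z'<2B$. We now write $u:=AB/t$. The kernel of $U(t)$ is symmetric, so the transposition exchanges $(A,a,Q)$ with $(B,b,P)$.

\begin{Lemma}\label{block}
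For $t\geq1$ and $B\leq A\leq8t$, we have $\|U_{A,B}\|_{L^p\to L^q}\lesssim t^{-3/2}\vartheta(u)\,n$ in the following five cases, with an additional factor $C_\epsilon t^\epsilon$ for $(p,q)=(4,4)$:
$$
\begin{array}{c|c|c}
(p,q)&(P,Q)&n\\ \hline
(1,\infty)&(0,0)&1\\
(1,1)&(0,1)&t^2A\\
(2,2)&(\frac12,\frac12)&t\min(AB,t)^{1/2}\\
(4,4)&(\frac34,\frac14)&t^{3/2}B^{3/4}\min(A,t/A)^{1/4}\\
(\infty,\infty)&(1,0)&t^2B
\end{array}
$$
\end{Lemma}

{\it Proof of Lemma \ref{block}.}
The first, second and last lines follow from (\ref{K}), because $\int_{\RR^3}\langle t-\rho_\pm\rangle^{-4}dx\lesssim t^2$ uniformly in $z,z'$.

For fixed $z,z'$, let $U_{z,z'}$ be the convolution in $x$ defined by the kernel of $U(t)$. By (\ref{kernel}), its multiplier is a function of $|\xi|$ that does not depend on $d$. Hence
\begin{equation}\label{transf}
U_{z,z'}=\int_\RR K^1(y,z,z')\,e^{-iy|D|}\,dy,
\end{equation}
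where $K^1$ is the kernel of Theorem \ref{ker} for $d=1$, with $y=x-x'$. In the rest of this proof $\rho_\pm=(y^2+(z\pm z')^2)^{1/2}$.

Consider $(p,q)=(2,2)$. If $u\geq1$, the bound is that of the spectral theorem. If $u\leq1$ and $A\leq t/8$, then $z+z'\leq t/2$, and (\ref{K}) gives $\int|K^1|dy\lesssim t^{-1/2}\vartheta(u)$. So $\|U_{A,B}\|\lesssim t^{-1/2}\vartheta(u)(AB)^{1/2}$. If $u\leq1$ and $A\geq t/8$, then $u\approx B$. For each $\xi$, we bound the Hankel transform from $L^2(B,2B)$ to $L^2(0,C)$ by its Hilbert-Schmidt norm, which is $O(B^{\gamma+1/2})$. This proves the third line.

Interpolation between the third and last lines gives the fourth one with $\min(A,t/B)$ in place of $\min(A,t/A)$. This is enough if $A\leq\sqrt t$ or $B\geq A/8$. In the remaining case $A>\sqrt t$ and $|z\pm z'|\approx A$. By the Minkowski and H\"older inequalities in $z'$, it suffices to show that, for each $z'\in[B,2B[$,
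\begin{equation}\label{goal}
\|U_{z,z'}g\|_{L^4(\RR^3_x\times[A,2A]_z)}\lesssim t^\epsilon\vartheta(u)(t/A)^{\frac14}\|g\|_{L^4}.
\end{equation}
We split $K^1=\sum_SK^1_S$ by a smooth dyadic partition in $y$, with $S=2^j\sqrt t$, $j\geq0$. The piece $K^1_S$ is supported in $|y|\leq2S$, and in $|y|\geq S/2$ if $j\geq1$. Since $1/S\leq S/t$, Theorem \ref{ker} gives
$$
|K^1_S|+\frac tS|\partial_yK^1_S|\lesssim t^{-\frac12}\vartheta(u)\,\Theta_S(y,z),
$$
where $\Theta_S$ is the restriction of $\sum_\pm\langle t-\rho_\pm\rangle^{-k}$ to this range of $y$, and $k$ is large. Taking $\rho_\pm$ as the variable of integration, we get
$$
\sup_z\int\Theta_S\,dy\lesssim\frac tS,\qquad\sup_y\int_A^{2A}\Theta_S\,dz\lesssim\frac tA .
$$
For $j=0$ the first bound is just the length of the support. By Schur's test, the kernel $\Theta_S$ maps $L^4_y$ to $L^4_z$ with norm $\lesssim(t/S)^{3/4}(t/A)^{1/4}$. If $S\geq4t$ we gain in addition any negative power of $S$.

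Let $g=\sum_{\nu\geq0}g_\nu$ be a Littlewood-Paley decomposition, where $g_0$ has frequencies $|\xi|\lesssim S/t$, and $g_\nu$ has frequencies $|\xi|\approx2^\nu S/t$ for $\nu\geq1$. For $\nu\geq1$ we integrate by parts once in (\ref{transf}). This replaces $K_S^1$ by $\partial_yK_S^1$ and $g_\nu$ by $(i|D|)^{-1}g_\nu$, and so it gains a factor $2^{-\nu}$. By (\ref{LS}), the contribution of $K^1_S$ to the left side of (\ref{goal}) is at most a constant times
\begin{align*}
t^{-\frac12}\vartheta(u)\Big(\frac tS\Big)^{\frac34}\Big(\frac tA\Big)^{\frac14}&\sum_{\nu\geq0}2^{-\nu}S^{\frac14}\Big(\frac{2^\nu S^2}t\Big)^{\frac14+\epsilon}\|g\|_{L^4}\\
&\lesssim\vartheta(u)\Big(\frac tA\Big)^{\frac14}\Big(\frac{S^2}t\Big)^\epsilon\|g\|_{L^4}.
\end{align*}
We sum over $S$, using the additional decay for $S\geq4t$, and we obtain (\ref{goal}).
\fin

{\it Proof of Theorem \ref{LpLq}.}
{\it Upper bound.} Assume (\ref{adm}). Then $a':=\gamma+Q-a$ is non-negative, and it vanishes only if $q=\infty$. Likewise $b':=\gamma+P-b\geq0$ vanishes only if $p=1$. It is enough to bound the matrix
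$$
m(A,B):=A^{-a}B^{-b}\|U_{A,B}\|_{L^p\to L^q}
$$
from $\ell^p$ to $\ell^q$. By transposition we may restrict it to $B\leq A$.

Suppose first that $A>8t$. If $B\geq A/4$, then $\vartheta\approx1$. The norm of $U_{A,B}$ is $O(t^{-3/2})$ from $L^1$ to $L^\infty$, $O(t^{3/2})$ on $L^1$ and $L^\infty$, and $O(1)$ on $L^2$. By interpolation $m(A,B)\lesssim t^{-3/2+3M}A^{-a-b}$. These entries form a band matrix, whose norm is $O(t^{-\sigma})$ because $a+b\geq0$. If $B\leq A/8$, then $\rho_\pm\geq3A/4\geq6t$, and (\ref{K}) gives $m(A,B)\lesssim A^{-k}\min(1,B)^{b'}$ for all $k$. These entries are negligible.

Suppose now that $A\leq8t$. The point $(P,Q)$ lies in one of the three triangles whose vertices are $(0,0)$ and two consecutive points among the last four of Lemma \ref{block}. By the Riesz-Thorin theorem,
$$
m(A,B)\lesssim t^\epsilon\,\tilde m(A,B),\qquad\tilde m(A,B):=t^{-\frac32}A^{-a}B^{-b}\vartheta(u)\,n,
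$$
where $n$ is the corresponding geometric mean of the values in the table. We regard $A,B$ as real variables, and we may assume $A\leq t$ at the cost of a constant. The function $\tilde m$ is a monomial in $A,B$ on each of three regions.
\begin{itemize}
\item For $B\leq A\leq\sqrt t$, it is proportional to $A^{a'}B^{b'}$.
\item For $A\geq\sqrt t$ and $B\leq t/A$, it is proportional to $B^{b'}$ when $A$ is fixed.
\item The region $t/A\leq B\leq A\leq t$ is a triangle in the variables $\log A,\log B$. So $\tilde m$ is largest there at one of the vertices $(t,t)$, $(\sqrt t,\sqrt t)$, $(t,1)$.
\end{itemize}
At these three vertices $n$ is equal, respectively, to
$$
t^{3M},\qquad t^{2M+\frac{P+Q}2},\qquad t^{\beta(P,Q)}.
$$
Indeed this is true at the five points of the table, and the three exponents are linear in $(P,Q)$ on each triangle of interpolation. The corresponding values of $\tilde m$ give the first three terms of (\ref{sigma}). Therefore
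\begin{equation}\label{rank}
\tilde m(A,B)\lesssim t^{-\sigma}\min(1,A)^{a'}\min(1,B)^{b'} .
\end{equation}
On $A,B\leq8t$, the right side is a matrix of rank one, with norm $O(t^{-\sigma}\log^2t)$ from $\ell^p$ to $\ell^q$. This proves the upper bound in (\ref{rate}).

{\it The case $q=p'$.} Here $P=Q$, and only the first and third lines of the table are used, so there is no factor $t^\epsilon$. If $Q=0$, the norm of the matrix is its largest entry, and (\ref{rank}) is enough. Let $Q>0$. We may assume that $a\leq b$, so that $b\geq|a|$. For all $A,B\leq8t$,
$$
m(A,B)\lesssim t^{-\frac32+3Q}A^{-a}B^{-b}\min(1,u)^{\gamma+Q},
$$
and we have to bound the matrix $A^{-a}B^{-b}\min(1,u)^{\gamma+Q}$ by $Ct^{-a}$. For $B<1$ its entries are $O(t^{-a}(A/t)^{a'}B^{b'})$, which is summable. For $B\geq1$ there are three cases.
\begin{itemize}
\item If $a<0$, the entries are at most $t^{-a}(A/t)^{|a|}B^{-|a|}$, which is summable.
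\item If $a>0$, they are at most $t^{-a}u^{-a}\min(1,u)^{\gamma+Q}$. This is summable along each row and each column, so Schur's test applies.
\item If $a=0$, we drop the weight $B^{-b}$. Schur's test applies to the blocks with $u\leq1$, both from $L^p$ to $L^q$ and on $L^2$. Hence the sum of the other blocks is bounded on $L^2$. Its kernel is $O(t^{-3/2})$, and we interpolate.
\end{itemize}

{\it Lower bound and necessity of (\ref{adm}).} We return to the notation $u=zz'/t$ and $\ell$ of (\ref{asym}). Since $\psi\geq0$, there are $c>0$ and $t_0$ with the following property. For $t\geq t_0$, in each of the two regions
$$
{\rm(I)}\quad u\leq c,\ |\ell|\leq c,\qquad\qquad{\rm(II)}\quad u\geq1/c,\ |\rho_--t|\leq c,
$$
we have $\Re(e^{i\phi}K)\gtrsim t^{-3/2}\vartheta(u)$ for a constant phase $\phi$. In (I) this holds because $\JJ(\omega u)\approx u^\gamma$ on the support of $\psi$. In (II) we use (\ref{bessel}) and $\ell-u=(\rho_-^2-t^2)/2t=O(c)$. The term with phase $\omega(\ell-u)$ does not oscillate, and the term with phase $\omega(\ell+u)$ is $O(1/u)$.

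Suppose that $E\times E'$ lies in one of these regions, with $u\gtrsim1$, $z\approx A$ on $E$, and $z'\approx B$ on $E'$. Testing on $z^b\mathbf 1_{E'}$, we get
\begin{equation}\label{test}
\mathcal N(t)\gtrsim t^{-\frac32}A^{-a}B^{-b}|E|^Q|E'|^P .
\end{equation}
Fix $\alpha>0$ small enough, increase $t_0$ if necessary, and write $z\sim Z$ for $Z\leq z\leq2Z$. Let $X_H:=(0,Ht)$, and take $H\geq2$ in the first line below. We use five pairs of sets:
$$
\begin{array}{l|l|c|c}
E&E'&(A,B)&(|E|,|E'|)\\ \hline
\big||X-X_H|-t\big|\leq\alpha&|X'-X_H|\leq\alpha&(Ht,Ht)&(t^3,1)\\
\big||x|-t\big|\leq\alpha,\ z\sim\alpha\sqrt t&|x'|\leq\alpha,\ z'\sim\alpha\sqrt t&(\sqrt t,\sqrt t)&(t^{5/2},t^{1/2})\\
\big||X|-t\big|\leq\alpha,\ z\geq t/2&|x'|\leq\alpha,\ z'\sim\alpha&(t,1)&(t^3,1)\\
|X-X_{1/2}|\leq\alpha&\big||x'|-\frac{\sqrt3}2t\big|\leq\alpha,\ z'\sim\alpha&(t,1)&(1,t^2)\\
|x|\leq\alpha\sqrt t,\ |z-t|\leq\alpha&|x'|\leq\alpha\sqrt t,\ z'\sim\alpha&(t,1)&(t^{3/2},t^{3/2})
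\end{array}
$$
The measures are given up to constants. The first pair lies in (II). For the others $\ell=O(\alpha)$ and $\alpha^2\leq u\leq3\alpha$, so they lie in (I). With $H=2$, (\ref{test}) gives $\mathcal N(t)\gtrsim t^{-3/2-\varsigma}$, where $\varsigma$ is successively
$$
a+b-3Q,\qquad\frac{a+b-P-Q}2-2Q,\qquad a-3Q,\qquad a-2P,\qquad a-\frac32(P+Q).
$$
Together with the transposed bounds, this proves that $\mathcal N(t)\gtrsim t^{-\sigma}$.

Letting $H\to\infty$ in the first pair, we see that $a+b\geq0$ is necessary. Next take $E'$ as in the third pair. By (I), $|U(t)\mathbf 1_{E'}|\geq c(t)z^\gamma$ for $\big||x|-t\big|\leq\alpha$ and $0<z<\alpha$. So $z^{\gamma-a}\in L^q(0,1)$ is necessary, and the last condition of (\ref{adm}) follows by transposition.

Finally let $p=q=1$, $a=1$, $b=0$ and $\gamma>0$, so that (\ref{adm}) holds and $\sigma=-\frac12$. Take
$$
E'=B(X_{1/2},\alpha),\qquad E=\big\{\big||X-X_{1/2}|-t\big|\leq\alpha,\ 3/c\leq z\leq t/2\big\}.
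$$
Then $E\times E'$ lies in (II), and the sections of $E$ at fixed $z$ have measure $\approx t^2$. Hence $\mathcal N(t)\gtrsim t^{1/2}\int_{3/c}^{t/2}z^{-1}dz\approx t^{-\sigma}\log t$ for large $t$, as announced.
\fin

\section{Appendix}

We justify the properties of the spaces $H^s$, $s\geq0$, used in part 3. Inside $\Omega$, the operator $L$ is elliptic with smooth coefficients. So, for functions supported in a fixed compact subset of $\Omega$, the $H^s$ norm is equivalent to the usual Sobolev norm, and $H^s\subset H^s_{loc}(\Omega)$. This is clear for even integers $s$, and it follows by interpolation in general. In particular the elements of $H^s$ are continuous in $\Omega$ when $s>\frac{d+1}2$.

The multiplication by $\chi_1(X/c)$ is bounded on $H^s$, uniformly for $c\approx1$. Indeed, the factor $\chi^0(|x|/c)$ acts as a convolution in $\xi$ with a Schwartz function. For the factor $\chi^0(z/c)$, it is enough by interpolation to consider the domain of $\mathbf h^k$, $k\in\NN$. The domain of $\mathbf h$ is cut out from the maximal domain by at most one boundary condition at $z=0$, so it is stable under this multiplication. Moreover $\mathbf h(\chi^0f)=\chi^0\mathbf hf+f_1$. If $f$ is in the domain of $\mathbf h^k$, then $f_1$ is supported in a fixed compact subset of $]0,\infty[$ and has $2k-1$ derivatives in $L^2$. We conclude by induction on $k$. After a dilation, $\chi_{R'}$ is bounded for the norm $\|\cdot\|_R$, uniformly for $R'\approx R$.

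Lastly, let $s$ be an integer and $f\in C_0^\infty(\Omega)$. We have
$$
\|L^{1/2}f\|_{L^2}^2=\|\nabla_xf\|_{L^2}^2+\|(\partial_z-\gamma/z)f\|_{L^2}^2 .
$$
Expanding the powers of $L$ and using the Leibniz rule, we obtain
$$
\sum_RR^{2\delta}\|(1+R^2L)^{\frac s2}\chi_Rf\|_{L^2}^2\lesssim\sum_{|\alpha|+k\leq s}\ \sum_{j\leq k}\big\|z^{j-k}\langle X\rangle^{\delta+|\alpha|+k}\partial_x^\alpha\partial_z^jf\big\|_{L^2}^2 .
$$
The right side is bounded by the square of the $H_0^{s,\delta}$ norm of \cite{Ba}. Applying this to $\Phi_0$ with $(s,\delta)$, and to $\Phi_1$ with $(s-1,\delta+1)$, we see that the data of \cite{Ba}, Theorem 3.4, are covered by Theorem \ref{point}.

\end{document}
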